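# Exact number and spin projectors at constant readout depth for the electronic structure problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Symmetry projection improves the trial states of the variational quantum eigensolver, but exact projectors onto electron number and total spin contain exponentially many Pauli words. Existing efficient treatments of total spin couple an ancilla to every orbital. We show that the exactly projected energy can be measured with no ancilla, using one layer of two-qubit gates followed by single-qubit measurements. Accuracy $\epsilon$ takes $O(\lambda^2/p^2\epsilon^2)$ shots, where $\lambda$ is the Pauli 1-norm of the *unprojected* Hamiltonian and $p$ is the weight of the target sector. The constant is independent of system size and spin, and the scaling is optimal among measurements that treat orbitals separately. In a seniority encoding, one round of classical feed-forward can replace the gate layer. We also prove that three weaker kinds of readout, including every grouping into commuting Pauli words, need more than $1.4^n$ shots for $n$ spatial orbitals in the worst case.

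## I. Introduction

The variational quantum eigensolver (VQE) [1] minimizes the energy of a trial state that is prepared and measured on a quantum computer. Short preparation circuits often break the symmetries of the electronic Hamiltonian. Yen, Lang, and Izmaylov [2] proposed restoring them at the measurement stage, by minimizing

$$E=\frac{\langle \hat H\hat P\rangle}{p},\qquad p=\langle\hat P\rangle, \tag{1}$$

where $\hat P$ projects onto the desired sector. They expanded $\hat H\hat P$ in Pauli words and found that the expansion can grow exponentially for electron number and spin. They concluded that these projectors must be approximated.

Later work recovered exact spin projection by adding circuitry. Tsuchimochi, Mori, and Ten-no [3] evaluate Eq. (1) by Hadamard tests, with one ancilla and $8n$ CNOT gates for $n$ spatial orbitals. The state itself can be projected by phase estimation [4], by repeated filtering [5], or by the $O(n^2)$-CNOT circuits of Khinevich and Mizukami [6]. Ahn and Rhee [7] use transverse-spin readout to screen trial states and reconstruct spin populations, without evaluating a projected energy. In all these projection and screening circuits an ancilla register collects information from every orbital, so the depth grows with $n$.

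Ancilla-free methods are established for the abelian symmetries. The electron number and $\hat S_z$ can be postselected after a number-conserving change of basis [8,9], and number projection can be done in post-processing [10]. Ruiz Guzman and Lacroix [11] apply both number and spin projectors to single-qubit classical shadows. We will see that this route has exponential worst-case cost for electron spin.

Here we give what is, to our knowledge, the first measurement of the spin-projected electronic energy that combines no ancillas, constant depth, and a size-independent overhead. We also prove that its shot count is optimal for orbital-by-orbital readout, and that simpler readouts fail exponentially.

Several ingredients are borrowed. Random global rotations are used in spin tomography [12] and for permutation-invariant observables [13], a class that does not generally contain $\hat H\hat P$. Measuring a product of unitaries factor by factor is familiar from virtual distillation [14]. Our lower bounds follow the approach of quantum data hiding [15,16], which has also been studied for stabilizer operations [17].

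Section II constructs the estimators and states the upper and lower bounds. Section III works through examples and compares costs, and Sec. IV concludes. The appendices prove the lower bounds.

## II. Theory

### A. Hamiltonian and symmetry operators

We use the Jordan–Wigner (JW) encoding with spin-orbitals ordered $1\alpha,1\beta,\dots,n\alpha,n\beta$. After its constant term is removed, the Hamiltonian is

$$\hat H=\sum_{I=1}^K C_I\hat W_I,\qquad \lambda=\sum_I|C_I|. \tag{2}$$

It commutes with $\hat N$ and with all spin rotations. Each Pauli word $\hat W_I$ is proportional to a product of at most four Majorana operators. Hence the set $F_I$ of qubits on which it acts as $x$ or $y$ has at most four elements. For the same reason, $\hat W_I$ acts as $1$ or $z_{k\alpha}z_{k\beta}$ on all but at most four orbitals $k$.

A *shot* is one preparation and measurement of the trial state. Sampling $I$ with probability $|C_I|/\lambda$ gives the unprojected energy to accuracy $\epsilon$ in $O(\lambda^2/\epsilon^2)$ shots.

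We consider three projectors:

- $\hat\Pi_{NM}$ fixes $\hat N=N$ and $\hat S_z=M$.
- $\hat P_{NS}$ fixes $N$ and the total spin $S$.
- $\hat P^\uparrow_{NS}$ fixes $N$, $S$, and $M=S$. Every multiplet has such a component, so this projector can target any level.

The two spin-orbitals of an orbital are adjacent, so spin rotations carry no JW strings. In the local basis (empty, $\alpha$, $\beta$, doubly occupied), an element $g\in SU(2)$ acts as $\hat R(g)=(1\oplus g\oplus1)^{\otimes n}$. Including the number phase gives

$$\hat U(g,\phi)=\hat R(g)e^{i\phi(\hat N-n)}=u^{\otimes n},\qquad u=e^{-i\phi}\oplus g\oplus e^{i\phi}. \tag{3}$$

Up to single-qubit phases, $1\oplus g\oplus 1$ is a Givens rotation, which costs two CNOT gates. Thus $\hat R(g)$ is a single layer of nearest-neighbor gates, of CNOT depth two.

### B. Projectors in the qubit space

#### 1. Electron number and spin projection

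Individual words do not commute with $\hat N$, but conservation by their sum is enough. Let $\hat N_I$ and $\hat M_I$ be obtained from $\hat N$ and $\hat S_z$ by replacing the occupation of each qubit in $F_I$ with $1/2$. Then, for any function $w$,

$$\hat H\,w(\hat N,\hat S_z)=\sum_I C_I\,\hat W_I\,w(\hat N_I,\hat M_I). \tag{4}$$

To prove this, take the matrix element between two occupation strings that differ on a set $F$. Only words with $F_I=F$ contribute, and they share the same $\hat N_I$ and $\hat M_I$. Each side is therefore the matrix element of $\hat H$ times a value of $w$. If that element is nonzero, the two strings have equal numbers of electrons of each spin. Exactly half of the $\alpha$ qubits in $F$ and half of the $\beta$ qubits in $F$ are then occupied. The two values of $w$ coincide, which proves Eq. (4).

Each term on the right is measured in one setting. Read the qubits in $F_I$ in the bases prescribed by $\hat W_I$, and all others in the $z$ basis. This gives $\hat W_I$, $\hat N_I$, and $\hat M_I$ together. Taking $w$ to be a Kronecker delta writes $\hat H\hat\Pi_{NM}$ as $K$ measurable terms with unchanged coefficients.

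#### 2. Total electron spin

We reduce total spin to the previous case by finding a random rotation $r$ and a real weight $w$ such that

$$\hat P=\mathbb E\big[\hat R(r)^\dagger\, w(\hat N,\hat S_z)\,\hat R(r)\big],\qquad |w|\le\Lambda. \tag{5}$$

Since $\hat H$ commutes with $\hat R(r)$, Eq. (4) then gives the central identity

$$\hat H\hat P=\sum_I C_I\;\mathbb E\big[\hat R(r)^\dagger\,\hat W_I\,w(\hat N_I,\hat M_I)\,\hat R(r)\big]. \tag{6}$$

Two choices are useful.

*1) The whole multiplet.* For Haar-random $r$, Schur's lemma gives

$$\mathbb E\big[\hat R^\dagger\hat\Pi_{Nm}\hat R\big]=\sum_{S'\ge|m|}\frac{\hat P_{NS'}}{2S'+1}. \tag{7}$$

Subtracting the case $|m|=S+1$ from the case $|m|=S$ leaves a single term. Equation (5) therefore holds for $\hat P_{NS}$ with

$$w(\nu,m)=\delta_{\nu N}\,\frac{2S+1}{2}\big(\delta_{m,S}+\delta_{m,-S}-\delta_{|m|,S+1}\big). \tag{8}$$

Here $\Lambda=\max(1,S+\tfrac12)$, which equals one for singlets and doublets. The circuits do not depend on $N$ or $S$, so one data set serves all sectors.

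The average can be replaced by a finite sum. The operator being averaged is $w(\hat N,\mathbf e\cdot\hat{\mathbf S})$ for a uniformly random unit vector $\mathbf e$. In the $N$-electron sector, $\mathbf e\cdot\hat{\mathbf S}$ has $L+1$ eigenvalues, where $L=\min(N,2n-N)$. By Lagrange interpolation, the operator is a polynomial of degree at most $L$ in $\mathbf e$. It is integrated exactly, with positive weights, by $L+1$ equally spaced azimuths and $\lfloor L/2\rfloor+1$ Gauss–Legendre polar nodes. Thus $\hat H\hat P_{NS}$ is an exact sum of $K(L+1)(\lfloor L/2\rfloor+1)$ measurable terms.

*2) The highest component.* The relevant Wigner function is $g_{11}^{2S}$, so the usual group integral for spin $S$ and $M=S$ is $(2S+1)\int \bar g_{11}^{\,2S}\hat R(g)\,dg$. Under the Haar measure $|g_{11}|^2$ is uniform on $[0,1]$, so $(S+1)|g_{11}|^{2S}$ is a probability density. Draw $g$ from it, draw $\phi$ uniformly from $[0,2\pi)$, and put $\zeta=(\bar g_{11}/|g_{11}|)^{2S}$. Then

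$$\hat P^\uparrow_{NS}=\Lambda\,\mathbb E\big[\zeta e^{-i\phi(N-n)}\hat U(g,\phi)\big],\qquad \Lambda=\frac{2S+1}{S+1}<2. \tag{9}$$

Now diagonalize $g=r^{-1}e^{-i\theta z/2}r$, average over $\phi$, and take the Hermitian part. This gives Eq. (5) with the $g$-dependent weight

$$w(\nu,m)=\delta_{\nu N}\,\Lambda\,\mathrm{Re}\big(\zeta e^{-i\theta m}\big). \tag{10}$$

#### 3. Point group symmetry

For $D_{2h}$ and its subgroups, each operation $\hat O$ is a product of $z$ operators in a symmetry-adapted basis. The projector is the average of $\chi_\Gamma(\hat O)\hat O$, with characters $\chi_\Gamma=\pm1$. Every $\hat W_I$ commutes with $\hat O$, because conjugation by $\hat O$ preserves $\hat H$ and can only change the signs of words. Hence $\hat W_I\hat O$ is, up to sign, a Pauli word with the same $F_I$. We draw $\hat O$ uniformly and apply Eq. (6) to $\hat H\hat O$. Neither the gate layer nor $\Lambda$ changes.

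For any other finite point group $G$, place the partner orbitals of each degenerate shell next to each other. Then $\hat W_I\hat U(g,\phi)\hat O$ is a tensor product of unitaries on shells of at most five orbitals. Measuring each factor in its eigenbasis takes depth independent of $n$, and the product of the observed eigenvalues is an unbiased estimator. Combining this with Eq. (9) multiplies $\Lambda$ by $(d_\Gamma/|G|)\sum_{O}|\chi_\Gamma(\hat O)|$. By the Cauchy–Schwarz inequality, this factor is at most the dimension $d_\Gamma$ of the irreducible representation.

### C. Number of measurements

Equation (6) prescribes the following shot for the numerator of Eq. (1):

1. Draw $r$ and apply $\hat R(r)$ to the trial state.
2. Draw $I$ with probability $|C_I|/\lambda$, and measure every qubit as in Sec. II B 1.
3. From the observed values, form $X=\lambda\,\mathrm{sgn}(C_I)\,W_I\,w(N_I,M_I)$.

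For the denominator, apply the rotation, read all qubits in the $z$ basis, and let $Y$ be the observed weight. Then

$$\mathbb EX=pE,\quad \mathbb EY=p,\quad \mathbb EX^2\le q\Lambda^2\lambda^2,\quad \mathbb EY^2\le q\Lambda^2, \tag{11}$$

where $q\le1$ is any upper bound on the probability of a nonzero weight.

**Result 1.** *For any trial state with $p>0$ and any $0<\epsilon\le\lambda$, take*

$$T\ge \frac{36\,q\,\Lambda^2\lambda^2}{p^2\epsilon^2} \tag{12}$$

*shots of each kind. The ratio of sample means $\bar X/\bar Y$ lies within $\epsilon$ of $E$ with probability at least $2/3$.*

Indeed, $\bar X-E\bar Y$ has mean zero, and its variance is at most $2q\Lambda^2\lambda^2/T$ because $|E|\le\lambda$. By Chebyshev's inequality, its modulus exceeds $p\epsilon/2$ with probability at most $2/9$. Likewise, $\bar Y<p/2$ with probability at most $1/9$. Outside these two events, $|\bar X/\bar Y-E|\le\epsilon$. Taking the median of repeated estimates reduces the failure probability exponentially.

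### D. Readout without entangling gates

The gate layer can be removed by changing the encoding. For orbital $k$ with occupations $b_{k\alpha}$ and $b_{k\beta}$, store the bits $s_k=b_{k\alpha}\oplus b_{k\beta}$ and $t_k=b_{k\beta}$. We call this the *seniority encoding*; it is a qubit form of the charge–spin separation of Ref. [18]. It is Clifford-equivalent to JW, so $\lambda$ is unchanged, and an ansatz made of Pauli exponentials can be compiled in it directly. On the qubit pair $(s_k,t_k)$,

$$u=|0\rangle\langle0|\otimes h+|1\rangle\langle1|\otimes g,\qquad h=e^{-i\phi z}. \tag{13}$$

We allow feed-forward, meaning that a measurement axis may depend on earlier outcomes in the same shot, as in Ref. [19].

**Result 2.** *In the seniority encoding, Result 1 holds for $\hat P^\uparrow_{NS}$ using only single-qubit measurements and one round of feed-forward, with $q=1$ and $\Lambda$ replaced by $4\Lambda$. If the trial state has exactly $N$ electrons, feed-forward is unnecessary.*

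By Eq. (9), it suffices to estimate $\langle\hat W_I\hat U\rangle$ without bias by a variable of modulus at most 4. This operator is a tensor product over orbitals.

On all but at most four orbitals, $\hat W_I$ acts as $1$ or as $z$ on $s_k$. There we measure $s_k$ in the $z$ basis. We then measure $t_k$ in the eigenbasis of $h$ if $s_k=0$, and of $g$ otherwise. This returns an eigenvalue of the local factor.

On the remaining orbitals, write

$$u=1\otimes\frac{h+g}2+z\otimes\frac{h-g}2=c_+\,1\otimes v_++c_-\,z\otimes v_-. \tag{14}$$

Elements of $SU(2)$ are unit quaternions, so we can take $v_\pm\in SU(2)$ and $c_\pm\ge0$ with $c_+^2+c_-^2=1$. Choose one term with probability proportional to $c_\pm$. After multiplication by the local factor of $\hat W_I$, it is a product of two single-qubit unitaries. Measure both in their eigenbases and multiply the outcome by $c_++c_-\le\sqrt2$.

The product over all orbitals is unbiased and has modulus at most $(\sqrt2)^4=4$. We include the prefactors from Eqs. (2) and (9) and keep the real part. The denominator is the case $\hat W_I=1$.

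If the electron number is already correct, we may set $\phi=0$. Then $h=1$, and the eigenbasis of $g$ serves for both values of $s_k$. This completes the proof.

### E. Limits on the measurement cost

The lower bounds concern schemes that learn about the trial state only by measuring one copy at a time. Settings may be random and may depend on earlier shots, and classical processing is unrestricted. We call a scheme *$(p,\epsilon)$-accurate* if it returns $E$ within $\epsilon$, with probability at least $2/3$, for every pure state of sector weight at least $p$.

One simple problem suffices for all the bounds. Take $n$ even and

$$\hat P=\hat P_{n0},\qquad \hat H=\lambda(\hat b_{1\alpha}+\hat b_{1\beta}-1). \tag{15}$$

The target is the half-filled singlet, and $\hat H$ consists of two Pauli words of total weight $\lambda$.

**Result 3.** *Let $p\le1/4$ and $\epsilon<\lambda/8$, and let $n$ be sufficiently large. A $(p,\epsilon)$-accurate scheme whose measurement operators are separable across orbitals needs at least $(\lambda/160p\epsilon)^2$ shots.*

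This class permits arbitrary gates within orbitals and arbitrary feed-forward. It contains the schemes of Secs. II C and II D, whose scaling is therefore optimal within it.

**Result 4.** *There is a constant $c>0$ such that, for all sufficiently large even $n$, a $(1/4,c\lambda)$-accurate scheme needs more than $1.4^n$ shots if it is confined to any one of these classes:*

*(i) Clifford circuits of any depth on the $2n$ qubits, followed by $z$ measurements, in any encoding that is Clifford-equivalent to JW;*

*(ii) in the JW encoding, measurements separable between the $\alpha$ qubits and the $\beta$ qubits;*

*(iii) in the seniority, parity, or Bravyi–Kitaev (BK) encoding, single-qubit measurements along arbitrary axes fixed before each shot.*

*For class (ii), a bound of $1.1^n$ holds with $c=1/200$, even if the trial state is promised to have $\hat N=n$ and $\hat S_z=0$.*

Results 1 and 2 solve the same task with a number of shots independent of $n$. Appendix A allows us to work with mixed states. Results 3 and 4 are then proved in Appendices B and C.

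## III. Analytical results and discussion

*a) Two open shells.* Take $n=N=2$, $\hat H=J\,\hat{\mathbf S}_1\cdot\hat{\mathbf S}_2$, and the broken-symmetry determinant $|\alpha\beta\rangle$. After a random rotation, $m=0$ has probability $2/3$ and $|m|=1$ has probability $1/3$. The singlet weights in Eq. (8) are $1$ and $-1/2$, so $p=1/2$.

The diagonal part of $\hat H$ contributes $J[\tfrac23(-\tfrac14)-\tfrac16\cdot\tfrac14]=-5J/24$. The spin-exchange words flip all four qubits, so they always have weight one, and they contribute $-J/6$. The numerator is $-3J/8$, which gives the exact singlet energy $E=-3J/4$.

*b) Many open shells.* A Hadamard-test outcome is never zero, so its second moment corresponds to $q=1$. Our estimator can have a smaller one. Consider a determinant with $2k$ open shells and $M=0$, or its image under a number-conserving spin-free unitary. Permutation symmetry of the open shells gives the spin populations

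$$p_S=\frac{2S+1}{k+S+1}\binom{2k}{k-S}\Big/\binom{2k}{k},\qquad p=p_0=\frac1{k+1}. \tag{16}$$

A nonzero singlet weight requires $|M_I|\le1$. Since $\hat M_I$ differs from $\hat S_z$ by at most one, this event is no more likely than $|S_z|\le2$ in the rotated state. Equation (7) bounds its probability by

$$\sum_S\frac{5p_S}{2S+1}\le\frac{5\cdot4^k}{(k+1)\binom{2k}{k}}\le\frac{10}{\sqrt k}. \tag{17}$$

The factor $q/p^2$ in Eq. (12) is then $O(k^{3/2})$, compared with $(k+1)^2$ for $q=1$.

*c) Comparison with earlier schemes.* Table I lists the resources. Relative to the Hadamard test, Result 1 removes the ancilla, cuts the CNOT count by a factor of four, and makes the depth constant. It also projects the electron number without further gates. Coherent projection retains a better dependence on $p$, which by Result 3 is out of reach of orbital-by-orbital readout.

**Table I.** Resources added for singlet projection. The shot factor multiplies $\lambda^2/\epsilon^2$ and refers to the worst case.

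| Method | Ancillas | CNOT gates | CNOT depth | Shot factor |
|---|---|---|---|---|
| Pauli expansion [2], local shadows [11] | 0 | 0 | 0 | exponential (Result 4) |
| Hadamard test [3] | 1 | $8n$ | grows with $n$ | $O(p^{-2})$ |
| Coherent projection [6] | $O(\log n)$ | $O(n^2)$ | grows with $n$ | $O(p^{-1})$ |
| Result 1 | 0 | $2n$ | 2 | $O(p^{-2})$ |
| Result 2 (feed-forward) | 0 | 0 | 0 | $O(p^{-2})$ |

*d) Grouping of terms.* Class (i) contains every partition of $\hat H\hat P$ into commuting Pauli words, as well as Clifford shadows. The exponential cost seen in Ref. [2] therefore cannot be cured for total spin by better Pauli grouping. Classes (i) and (ii) show that the gate layer in Result 1 must be both non-Clifford and entangling. Class (iii) shows that feed-forward is needed in Result 2 when both symmetries are broken.

Number-conserving groupings do combine with our method. If $\hat H=\sum_\ell\hat H_\ell$ and each fragment is measured together with $\hat N$ and $\hat S_z$, as in Ref. [8], Eq. (5) gives $\hat H\hat P=\sum_\ell\mathbb E[\hat R^\dagger\hat H_\ell\,w(\hat N,\hat S_z)\hat R]$. One extra gate layer thus upgrades such a scheme to exact total-spin projection.

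## IV. Conclusions

Exact projection onto electron number, total spin, and finite point group symmetry requires neither ancillas nor a growing readout depth. For number and spin, one random spin rotation and a reweighting of ordinary Pauli measurements suffice. The shot count has the best scaling available to orbital-by-orbital readout, while Pauli grouping and fixed single-qubit measurements in the standard encodings are exponentially more expensive.

The analysis assumes ideal gates and measurements. The weights depend on outcomes across the whole register, so sensitivity to readout noise needs separate study. The lower bounds are asymptotic and worst-case, and they do not exclude savings that exploit a particular ansatz.

## Appendix A: Reduction from pure to mixed states

Consider $(p,\epsilon)$-accurate schemes with $T$ shots, where $p$ and $\epsilon/\lambda$ are fixed and $n\to\infty$. Let $\rho$ have sector weight at least $2p$, and suppose that its operator norm satisfies $T^2\|\rho\|\to0$. We show that, for large $n$, the scheme returns $E(\rho)$ within $2\epsilon$ with probability at least $3/5$. The argument adapts one used for purity testing [20].

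Refine all measurements to rank one and fix the random choices of the scheme. A record of outcomes then has probability $\prod_{t=1}^T\langle f_t|\rho|f_t\rangle$, for vectors $f_t$ determined by the record. Let $v$ be a centered complex Gaussian vector with covariance $\rho$, and put $\psi=v/\|v\|$. By Wick's theorem,

$$\mathbb E\prod_t|\langle f_t|v\rangle|^2=\mathrm{per}\big[\langle f_s|\rho|f_t\rangle\big]\ge\prod_t\langle f_t|\rho|f_t\rangle. \tag{A1}$$

The last step is Marcus's inequality [21]: the permanent of a positive semidefinite matrix is at least the product of its diagonal entries. For any event $\mathcal E$, it follows that

$$\Pr\nolimits_\rho(\mathcal E)\le\mathbb E\big[\|v\|^{2T}\Pr\nolimits_\psi(\mathcal E)\big]\le\big(\mathbb E\|v\|^{4T}\big)^{1/2}\big(\mathbb E\Pr\nolimits_\psi(\mathcal E)^2\big)^{1/2}. \tag{A2}$$

Wick's theorem also writes $\mathbb E\|v\|^{4T}$ as a sum over permutations of $2T$ objects, with a factor $\mathrm{Tr}\rho^\ell\le\|\rho\|^{\ell-1}$ for each cycle of length $\ell$. The sum is at most $\prod_{j<2T}(1+j\|\rho\|)\le e^{2T^2\|\rho\|}$, which tends to one.

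For Hermitian $\hat O$, the variance of $\langle v|\hat O|v\rangle$ is $\mathrm{Tr}(\rho\hat O\rho\hat O)\le\|\rho\|\|\hat O\|^2$. Thus, with probability tending to one,

$$\|v\|^2\le\tfrac32,\qquad\langle v|\hat P|v\rangle\ge\tfrac32p,\qquad|\langle v|(\hat H-E(\rho))\hat P|v\rangle|\le p\epsilon .$$

In that case $\psi$ has weight at least $p$, and $|E(\psi)-E(\rho)|\le\epsilon$. Let $\mathcal E$ be the event that the output misses $E(\rho)$ by more than $2\epsilon$. Equation (A2) gives $\Pr_\rho(\mathcal E)\le1/3+o(1)$, as claimed. Only pure states in the support of $\rho$ were used.

Consequently, if two such mixed states have energies more than $4\epsilon$ apart, their distributions of records have total variation distance at least $1/5$.

## Appendix B: Optimality of the number of shots

Define three states of orbitals 1 and 2. In $\tau_c$, both electrons occupy orbital 1. The state $\tau_s$ is the open-shell singlet, and $\tau_t$ is the uniform mixture of the three triplet states. Put

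$$\rho_\delta=\big[2p\,\tau_c+\delta\,\tau_s+(1-2p-\delta)\tau_t\big]\otimes\tau', \tag{B1}$$

where $\tau'$ is the uniform mixture of half-filled closed-shell determinants on the other orbitals. Then $\|\rho_\delta\|\to0$, and $E(\rho_\delta)=2p\lambda/(2p+\delta)$. Choose $\delta=16p\epsilon/\lambda<2p$. The energies of $\rho_0$ and $\rho_\delta$ then differ by more than $4\epsilon$.

For a normalized product of two spin states $a$ and $b$, the singlet and triplet weights are $(1\mp|\langle a|b\rangle|^2)/2$. Hence every separable positive operator $Q$ on orbitals 1 and 2 satisfies $0\le\mathrm{Tr}\,Q\tau_s\le3\,\mathrm{Tr}\,Q\tau_t$. Averaging over $\tau'$ turns any allowed measurement into a separable measurement $\{Q_i\}$ on these two orbitals. Since $1-2p\ge1/2$, its outcome distributions for $\rho_\delta$ and $\rho_0$ have $\chi^2$ divergence at most

$$\sum_i\frac{\delta^2\,[\mathrm{Tr}\,Q_i(\tau_s-\tau_t)]^2}{\tfrac12\mathrm{Tr}\,Q_i\tau_t}\le8\delta^2. \tag{B2}$$

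Relative entropy is bounded by $\chi^2$, so the chain rule bounds the relative entropy of the full records by $8T\delta^2$. By Pinsker's inequality, their total variation distance is at most $2\delta\sqrt T$. If $T<1/(100\delta^2)=(\lambda/160p\epsilon)^2$, this contradicts Appendix A. Result 3 follows.

## Appendix C: Exponential cost of weaker readouts

For one of the three classes, define the seminorm

$$\|\hat A\|_*=\sup_{\{Q_i\}}\sum_i|\mathrm{Tr}\,Q_i\hat A|, \tag{C1}$$

where the supremum runs over the measurements in the class. It is unchanged by taking adjoints and is at least $|\mathrm{Tr}\hat A|$.

We first find, for each class, an element $\gamma_0=(g_0,\phi_0)$ with a neighborhood, independent of $n$, on which

$$\|\hat U(g,\phi)\|_*\le\kappa^n,\qquad\kappa=2.85>2\sqrt2. \tag{C2}$$

We then use it to build two states that the class cannot distinguish.

*Class (i).* The class is Clifford invariant, so we may use the seniority encoding. Expand $\hat U=\sum_Wc_W\hat W$ in Pauli words. The numbers $\pi(W)=|c_W|^2$ form a probability distribution that factorizes over orbitals.

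The measurement basis $\{|i\rangle\}$ diagonalizes a maximal commuting set $\mathcal L$ of words, and all other words have zero diagonal in it. Orthogonality of words gives $\sum_i|\langle i|\hat U|i\rangle|^2=4^n\pi(\mathcal L)$. Therefore

$$\sum_i|\langle i|\hat U|i\rangle|\le4^n\sqrt{\pi(\mathcal L)}. \tag{C3}$$

Define the matrix $\Xi_{WV}=\pm\sqrt{\pi(W)\pi(V)}$, with the plus sign when the two words commute. Let $a$ be the vector $\sqrt\pi$ restricted to $\mathcal L$. Then $a^T\Xi a=\pi(\mathcal L)^2$ and $a^Ta=\pi(\mathcal L)$, so $\pi(\mathcal L)\le\|\Xi\|$. Moreover, $\Xi=\Xi_1^{\otimes n}$, where $\Xi_1$ is the corresponding matrix for $u$.

Take $\phi_0=\pi/4$ and $g_0=-i(x+y)/\sqrt2$. By Eq. (14), each of the eight words $\{1,z\}\otimes\{1,x,y,z\}$ has probability $1/8$. On these words, $8\Xi_1$ is the tensor product of the $2\times2$ all-ones matrix and a $4\times4$ Hadamard matrix. Both have norm 2, so $\|\Xi_1\|=1/2$. The bound (C3) is then at most $(2\sqrt2)^n$, and continuity of $\Xi_1$ gives Eq. (C2).

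*Class (ii).* Let "pt" denote transposition of the $\beta$ qubits. For a separable measurement, $\{Q_i^{\rm pt}\}$ is again a measurement. Hence $\|\hat U\|_*\le\|\hat U^{\rm pt}\|_1=\|u^{\rm pt}\|_1^n$, where $\|\cdot\|_1$ is the trace norm.

The matrix $u^{\rm pt}$ is diagonal on the singly occupied states, with entries $g_{11}$ and $\bar g_{11}$. On the empty and doubly occupied states it is $\begin{pmatrix}e^{-i\phi}&-\bar g_{12}\\ g_{12}&e^{i\phi}\end{pmatrix}$, which is $\sqrt{1+|g_{12}|^2}$ times a unitary. Thus

$$\|u^{\rm pt}\|_1=2|g_{11}|+2\sqrt{2-|g_{11}|^2}. \tag{C4}$$

This equals $2\sqrt2$ at $g_0=-ix$ for any $\phi_0$, and Eq. (C2) follows by continuity.

*Class (iii).* In each of the three encodings, $n$ qubits store an invertible function of the string $s=(s_1,\dots,s_n)$. For parity and BK, these are the even-numbered qubits. The $k$th remaining qubit stores $t_k$ plus a function of $s$, modulo two. Thus $\hat U$ is block diagonal in $s$. Each block is a tensor product whose $k$th factor is $h$ for $s_k=0$ and $g$ for $s_k=1$, possibly conjugated by $x$.

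Take $\phi_0=\pi/2$ and $g_0=-ix$. Suppose that $h$ and $g$ are within $\delta$ of $-iz$ and $-ix$ in operator norm. Let the $k$th remaining qubit be measured along $\mathbf e_k$. In that basis, the moduli of the two diagonal entries of its factor sum to at most $2(|e_{kz}|+\delta)$ for $s_k=0$, and to at most $2(|e_{kx}|+\delta)$ for $s_k=1$. For each $s$, the outcome probabilities of the other $n$ qubits sum to one. Summing over $s$ with the triangle inequality gives

$$\sum_i|\langle i|\hat U|i\rangle|\le\prod_k2\big(|e_{kx}|+|e_{kz}|+2\delta\big)\le(2\sqrt2+4\delta)^n. \tag{C5}$$

Taking $\delta=0.005$ proves Eq. (C2).

*An operator hidden from the measurements.* Choose a neighborhood $\Omega$ of the identity in $SU(2)\times U(1)$ such that Eq. (C2) holds on $\Omega\gamma_0\Omega$. Its Haar measure $\mu>0$ is independent of $n$. Define

$$\hat B=\frac1\mu\int_\Omega\hat U(\gamma)\,d\gamma,\qquad \hat A=\tfrac12\big[\hat B\,\hat U(\gamma_0)\hat B+\text{h.c.}\big]. \tag{C6}$$

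By convexity, $\|\hat A\|_*\le\kappa^n$ and $\|\hat A\|\le1$. Every $\hat U(\gamma)$ fixes the half-filled singlets, so $\hat A\hat P=\hat P$.

To bound the trace norm, we use the Weyl–Paldus formula [22] for the number of multiplets,

$$D_{NS}=\frac{2S+1}{n+1}\binom{n+1}{N/2-S}\binom{n+1}{N/2+S+1}. \tag{C7}$$

Put $D=D_{n0}=\mathrm{Tr}\hat P$. Both binomials are maximal in that sector, so $D_{NS}\le(2S+1)D$ and $D\ge4^{n+1}/(n+2)^3$.

Let $B_{NS}$ be the matrix of $\hat B$ on one multiplet. It is a Fourier coefficient of the function $1_\Omega/\mu$, and different pairs $(N,S)$ label inequivalent representations. With $\|\cdot\|_2$ the Hilbert–Schmidt norm, Plancherel's theorem gives

$$\|\hat A\|_1\le\|\hat B\|_2^2=\sum_{N,S}D_{NS}\|B_{NS}\|_2^2\le D\sum_{N,S}(2S+1)\|B_{NS}\|_2^2\le\frac D\mu. \tag{C8}$$

*The two states.* Split $\hat A=\hat A_+-\hat A_-$ into its positive and negative parts. Then $\hat A_+\hat P=\hat P$ and $\hat A_-\hat P=0$. Let $\tau$ be the uniform mixture of half-filled singlets with orbital 1 doubly occupied, and set

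$$\rho_\pm=\frac{\mu}{2D}\hat A_\pm+a_\pm\tau,\qquad a_\pm=1-\frac{\mu}{2D}\mathrm{Tr}\hat A_\pm. \tag{C9}$$

By Eq. (C8), $a_\pm\ge1/2$. Both operators are therefore states of sector weight at least $1/2$.

Orbital permutations commute with $\hat P$, so every orbital has mean occupation one in $\hat P/D$. Hence $\mathrm{Tr}\hat H\hat P=0$, and

$$E(\rho_-)=\lambda,\qquad E(\rho_+)=\frac{\lambda a_+}{a_++\mu/2}\le\lambda\Big(1-\frac\mu2\Big). \tag{C10}$$

The last step uses that the sector weight $a_++\mu/2$ is at most one. With $c=\mu/10$, the two energies differ by more than $4c\lambda$.

On the other hand, $\rho_+-\rho_-=(\mu/2D)(\hat A-\tau\,\mathrm{Tr}\hat A)$. The outcomes of any single allowed shot therefore have total variation distance at most $\mu\kappa^n/2D$. Replacing $\rho_+$ by $\rho_-$ one shot at a time bounds the distance between full records by $T\mu\kappa^n/2D$, even for adaptive settings. For $T\le1.4^n$ this tends to zero, because $1.4\kappa<4$.

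Finally, Eq. (C7) for $n-2$ electrons in $n-1$ orbitals shows that $\tau$ has rank at least $4^n/\mathrm{poly}(n)$. Hence $\|\rho_\pm\|\le\mathrm{poly}(n)4^{-n}$, and $T^2\|\rho_\pm\|\to0$. Appendix A then requires a distance of at least $1/5$. This contradiction proves the main claim of Result 4.

*Explicit constants for class (ii).* Take $\Omega=\{|g_{12}|^2\le1/20\}$ with $\phi$ unrestricted, so that $\mu=1/20$ and $c=1/200$. For $g,g'$ in this set,

$$|(gg_0g')_{11}|\le|g_{11}||g'_{12}|+|g_{12}||g'_{11}|\le\sqrt{0.19}.$$

The right side of Eq. (C4) increases with $|g_{11}|$, so we may take $\kappa=3.6$. Since $1.1\kappa<4$, the argument above gives the bound $1.1^n$.

This $\Omega$ is invariant under left and right multiplication by number phases and $z$ rotations. Therefore $\hat B$, $\hat A$, and $\rho_\pm$ are supported in the sector $\hat N=n$, $\hat S_z=0$. The pure states used in Appendix A lie in the same sector, which completes the proof.
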